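\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{informal}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rev}{\textup{\textsc{Rev}}}
\newcommand{\srev}{\textup{\textsc{SRev}}}
\newcommand{\brev}{\textup{\textsc{BRev}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Simple Mechanisms for a Subadditive Buyer:\\
A Factor Below Five and Optimal Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items to one buyer whose valuation is subadditive over
independent items. Rubinstein and Weinberg proved that the better of item
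pricing (\srev) and grand-bundle pricing (\brev) comes within a factor $338$
of the optimal revenue (\rev). Cai and Zhao reduced the factor to $40$. We
reduce it to $4.89$. We also show that it cannot be smaller than $2.72$, so
subadditive buyers are strictly harder for these mechanisms than additive
ones.

We then ask what each of the two mechanisms contributes. Uniformly over
$s,b>0$, the supremum of $\rev$ subject to $\srev\le s$ and $\brev\le b$ is
\[
s+(1+\ln 2)\,b+\Theta\big(s\ln(1+b/s)\big).
\]
This settles the best possible coefficient of either mechanism in a linear
guarantee. In particular, $\rev\le\srev+5.71\,\brev$, and the coefficient $1$
is optimal. The exact approximation ratio remains open.
\end{abstract}

\section{Introduction}

A seller with one item and one buyer can do no better than to post a
price~\cite{Myerson,RZ}. With several items, the optimal mechanism may be a
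large menu of lotteries, and it is natural to ask how much is lost by posting
prices anyway. Two ways of doing so have received the most attention: a price
for every item, with optimal revenue \srev, and one price for the grand
bundle, with optimal revenue \brev. For an additive buyer with independent
values, a line of work beginning with~\cite{HN,LY,BILW} shows that the better
of the two is a constant-factor approximation to the optimal revenue \rev.
Huang~\cite{Huang} recently placed that constant between $2.11$ and
$1+\pi^2/6<2.645$.

Rubinstein and Weinberg~\cite{RW} extended the constant-factor guarantee to
buyers who are \emph{subadditive over independent items}. This class includes
$k$-demand buyers, buyers who are additive up to a downward-closed
constraint, and fractionally subadditive (XOS) buyers. Their main theorem
gives $\rev\le314\,\srev+24\,\brev$. Cai and Zhao~\cite{CZ} improved the
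coefficients to $24$ and $16$, and to our knowledge their factor $40$ has
remained the best known. Our first result improves it by a factor of more
than eight.

\begin{informal}
For every buyer who is subadditive over independent items,
$\rev\le4.89\max\{\srev,\brev\}$. The constant cannot be replaced by $2.72$.
\end{informal}

The upper bound is also better than the factor $11$ that~\cite{CZ} obtain for
the special case of constrained-additive buyers. The lower bound exceeds
Huang's upper bound for additive buyers, and so separates the two classes.

A single ratio does not say how the revenue is divided between the two
mechanisms. Our second result does, whatever their relative size.

\begin{informal}\label{inf:two}
The supremum of $\rev$ over all such buyers with $\srev\le s$ and $\brev\le b$
is $s+(1+\ln2)b+\Theta(s\ln(1+b/s))$.
\end{informal}

Thus, whenever bundling earns a negligible share of the optimum, item pricing
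earns nearly all of it. Whenever item pricing earns a negligible share,
bundling earns nearly a $1/(1+\ln2)\approx0.59$ fraction, and no larger
fraction can be promised.

\subsection{Challenges of Subadditive Valuations}

The sharpest argument for additive buyers~\cite{Huang} fixes all values but
one and is left with a truthful one-item mechanism. This step fails for a
subadditive buyer. Her private information about an item also determines how
well it combines with other items, and a seller can use those other items to
screen her.

A second difficulty is that subadditive functions need not concentrate. Even
when every item is negligible, the value of the grand bundle can range over a
factor of two~\cite{Vondrak,FH}. Neither difficulty is an artifact of the
analysis. In our lower bound, the second one produces the term $\ln 2$ of
Informal Theorem~\ref{inf:two}, and the first produces the term
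$s\ln(1+b/s)$.

\subsection{Techniques}

Earlier proofs split the items into a core and a tail and lose constant
factors on each part. We bound the payment of each type separately, in terms
of a single item.

\paragraph{Decomposing around one item.}
Fix a menu and an item $i$. A buyer who cares only about $i$ sees the menu as
a random posted price. Two incentive constraints show that the real buyer
pays at most a smoothed version of this price, plus a multiple of her value
$C_i$ for all the other items (Lemma~\ref{lem:one}). The bound holds for every
item and every amount of smoothing at once. We may therefore choose both
after seeing the type.

\paragraph{Bounding the other items.}
We choose the item that minimizes $C_i$. If $\min_iC_i>2a$, then two disjoint
sets are each worth more than $a$, which is quadratically unlikely
(Lemma~\ref{lem:pivot}). This elementary estimate replaces Talagrand's
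inequality in the proof of the factor $4.89$.

\paragraph{Defeating item prices.}
For the lower bound we start from a subadditive function that is not
concentrated, and let the optimal mechanism extract essentially all of its
value. The difficulty is to prevent item prices from doing the same. We
replace each item by the leaves of a large tree. Under any item prices, the
buyer can then give up a little value and halve her bill.

\subsection{Connection to Approximate Revenue Monotonicity}

Raising a buyer's values can lower the optimal revenue~\cite{HR}. Rubinstein
and Weinberg observed that a guarantee in terms of monotone benchmarks limits
this effect, and deduced a bound of $338$. Our benchmarks are also monotone,
which gives $4.89$ (Section~\ref{sec:mono}).

\subsection{Discussion, Related Work and Open Problems}

The closest earlier results are those of~\cite{RW,CZ}; see also~\cite{CM} for
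constrained-additive buyers. Recent progress for additive buyers appears
in~\cite{GH,Huang}. Mechanisms for several subadditive buyers are studied
in~\cite{CZ,DKL,CCW}; we consider only one buyer. Several of our ingredients
have precedents.
\begin{itemize}
\item Lemma~\ref{lem:one} plays the role of the approximate marginal mechanism
lemma of~\cite{RW}. It is related to the price discount used there and to the
random scaling of prices in~\cite{CTT}.
\item Lemma~\ref{lem:pivot} adapts the first-passage argument of
Hoffmann-J{\o}rgensen~\cite{HJ}, in the Poisson form due to Klass and
Nowicki~\cite{KN}. The function $\psi$ in that lemma also appears
in~\cite{Huang}, where it comes from entropy tensorization.
\item Lemma~\ref{lem:sigma} uses the usual accounting for threshold prophet
inequalities~\cite{SC,CHMS}. Section~\ref{sec:small} uses Talagrand's
inequality~\cite{Talagrand} in the manner of~\cite{Schechtman,RW,FH}.
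\item The lower bound starts from the staircase functions
of~\cite{Vondrak,FH}. Its last step adds rare items at widely separated
scales, a device from~\cite{HN,Rubinstein}.
\end{itemize}

The main question that we leave open is the exact worst-case ratio between
$\rev$ and $\max\{\srev,\brev\}$. We prove only that it lies between $2.72$
and $4.89$. Our lower bound uses valuations that are not XOS, and it would
also be interesting to know whether XOS buyers are harder than additive ones.

\section{Preliminaries}

There are $n$ items and one risk-neutral buyer with quasi-linear utility. A
mechanism is a menu of lotteries over sets of items, each with a price. The
menu contains the empty set at price zero, and every type selects an option
of maximum utility.

\subsection{Subadditive valuations over independent items}

\begin{definition}[\cite{RW}]
The buyer's type $x=(x_1,\dots,x_n)$ has independent coordinates and
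determines a valuation $v:2^{[n]}\to[0,\infty)$ with $v(\emptyset)=0$. The
distribution $D$ of $v$ is \emph{subadditive over independent items} if, for
all sets $T$ and $T'$:
\begin{enumerate}
\item $v(T)$ is a measurable function of $(x_i)_{i\in T}$ alone;
\item $v(T)\le v(T\cup T')\le v(T)+v(T')$.
\end{enumerate}
\end{definition}

All distributions in this paper are of this kind. They may be unbounded and
may have atoms.

\subsection{Notation}

We write $z^+=\max\{z,0\}$ and use the following notation.
\begin{itemize}
\item $V=v([n])$, $X_i=v(\{i\})$, $C_i=v([n]\setminus\{i\})$ and
$C_*=\min_iC_i$. Note that $X_i$ and $C_i$ are independent.
\item $\rev$: the supremum of the expected payment over all mechanisms.
\item $\srev$: the same supremum over nonnegative item prices, where the buyer
may purchase any set.
\item $\brev=\sup_{t\ge0}t\Pr[V\ge t]$.
\item $R_i(s)=\sup_{t>0}t\Pr[X_i\ge s+t]$: the monopoly profit from item $i$
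alone if it costs $s\ge0$ to produce.
\item $\sigma$: the solution of $\sum_iR_i(\sigma)=\sigma$.
\end{itemize}

Our upper bounds are trivial if $\brev$ is $0$ or $\infty$, so we assume that
it is neither. Each $R_i$ is then finite, nonincreasing and $1$-Lipschitz, so
$\sigma$ exists, is unique and is positive. The quantities $\rev$, $\srev$,
$\brev$ and $\sigma$ scale linearly with the valuation. \emph{In the proofs of
all upper bounds we normalize $\brev=1$.}

Let $Z$ be an equal-revenue variable, with $\Pr[Z\ge t]=1/t$ for $t\ge1$. If
$0\le Y\le V$, then $\Pr[Y\ge t]\le1/t$, so $Z$ stochastically dominates
$\max\{Y,1\}$. We use this for $Y=C_i$ and $Y=V$, together with
\begin{equation}\label{eq:er}
\E\min\{Z,K\}=1+\ln K\quad(K\ge1),\qquad \E\ln Z=1,\qquad \E\sqrt Z=2 .
\end{equation}

\section{Main Result: A 4.89-Approximation}\label{sec:main}

\begin{theorem}\label{thm:main}
If $D$ is subadditive over independent items, then $\sigma\le\srev$ and
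\[
\rev\le1.618\,\sigma+3.272\,\brev\le4.89\max\{\srev,\brev\}.
\]
\end{theorem}

\subsubsection*{Proof outline}

Section~\ref{sec:dec} bounds the payment of every type by a multiple of $C_i$
plus a term that can be charged to item $i$. Section~\ref{sec:core} bounds the
tail of $C_*$, and Section~\ref{sec:prices} shows that item prices earn
$\sigma$. Section~\ref{sec:together} chooses the parameters. Throughout, we fix
a mechanism and let $p$ be the payment, as a function of the type. Individual
rationality gives $p\le V$.

\subsection{Decomposition Around One Item}\label{sec:dec}

For $y,w>0$ and $r\in(-\infty,\infty]$, define
\[
\tau(r;y,w)=\min\Big\{r^+,\ \frac yw\,(y+w-r)^+\Big\}.
\]
This vanishes unless $0<r<\infty$.

\begin{lemma}[One-item decomposition]\label{lem:one}
For each item $i$ there is a random price $\rho_i\in[0,\infty]$, independent
of the type, with the following property. For every type, every
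$s\in[0,X_i)$ and every $w>0$, writing $y=X_i-s$,
\[
p\le s+\Big(1+\frac yw\Big)C_i+\E_{\rho_i}\big[\tau(\rho_i-s;y,w)\big].
\]
\end{lemma}

\begin{proof}
For $t\ge0$, let $u(t)$ be the supremum of $\pi't-p'$ over the options with
price $p'\ge0$, where $\pi'$ is the probability that the option contains $i$.
The function $u$ is convex, nondecreasing and $1$-Lipschitz, and $u(0)=0$.
Let $\rho_i$ have the right derivative of $u$ as its distribution function,
with any remaining mass at $\infty$. Then $u(t)=\E(t-\rho_i)^+$.

Fix a type and write $X=X_i$. We may assume $p\ge0$. Let $\pi$ be the
probability that her option contains $i$. By subadditivity and monotonicity,
this option is worth at most $\pi X+C_i$ to her. By monotonicity, every other
option is worth at least $\pi'X$, so her utility is at least $u(X)$. Also
$u(X+w)\ge\pi(X+w)-p$, by the definition of $u$. With $\tilde p=p-\pi s$,
these two facts read
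\[
\tilde p\le\pi y+C_i-u(X),\qquad \pi(y+w)\le\tilde p+u(X+w).
\]
Multiply the first by $y+w$ and the second by $y$, and add. This gives
\[
\tilde p\le\Big(1+\frac yw\Big)C_i+
\E_{\rho_i}\left[\frac{y(X+w-\rho_i)^+-(y+w)(X-\rho_i)^+}{w}\right].
\]
Put $r=\rho_i-s$. The expression in brackets equals $r$ when $r\le y$, and
equals $\frac yw(y+w-r)^+$ when $r>y$. In both cases it is at most
$\tau(r;y,w)$. Finally, $p\le\tilde p+s$.
\end{proof}

For $\theta\in(0,1)$, let $\gamma(\theta)=-\ln(1-\theta)/\theta$. This function
is increasing.

\begin{corollary}\label{cor:linear}
There are measurable functions $h_i\ge0$ such that, for every type, every
item $i$ and every $\theta\in(0,1)$,
\[
p\le\sigma+C_i/\theta+h_i(\theta,X_i).
\]
For each fixed $\theta$, they satisfy
$\E h_i(\theta,X_i)\le\gamma(\theta)R_i(\sigma)$.
\end{corollary}

\begin{proof}
With $r=\rho_i-\sigma$, define
\[
h_i(\theta,X)=\E_{\rho_i}\left[\frac{\one[0<r<\infty]}{\theta}
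\int_{(1-\theta)r}^{r}\one[X>\sigma+t]\,dt\right].
\]
Since $\Pr[X_i>\sigma+t]\le R_i(\sigma)/t$, the bound on the expectation
follows by integration.

If $X_i\le\sigma$, then $p\le V\le\sigma+C_i$. Otherwise apply
Lemma~\ref{lem:one} with $s=\sigma$ and $w=\theta y/(1-\theta)$. Then
$1+y/w=1/\theta$, and for $0<r<\infty$,
\[
\tau(r;y,w)=\frac1\theta\min\big\{\theta r,\,(y-(1-\theta)r)^+\big\}
=\frac1\theta\int_{(1-\theta)r}^r\one[y>t]\,dt.\qedhere
\]
\end{proof}

\subsection{The Other Items}\label{sec:core}

Define the increasing function
\[
\psi(q)=q+(1-q)\ln(1-q)=\sum_{j\ge1}\frac{q^{j+1}}{j(j+1)}
\qquad(0\le q\le1),
\]
where $\psi(1)=1$.

\begin{lemma}\label{lem:pivot}
For every $a\ge0$, we have $\Pr[C_*>2a]\le\psi(\Pr[V>a])$.
\end{lemma}

\begin{proof}
Let $F=\Pr[V\le a]$; we may assume $F>0$. For $0\le k\le n$, put
\[
f_k=\Pr\big[v([k])\le a\big],\qquad g_k=\Pr\big[v([n]\setminus[k])\le a\big].
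\]
Thus $f_0=1$ and $f_n=F$. The two events defining $f_k$ and $g_k$ are
independent, and both follow from $V\le a$. Hence $f_kg_k\ge F$.

Let $E_k$ be the event that $v([k-1])\le a<v([k])$ and
$v([n]\setminus[k])\le a$. On $E_k$, subadditivity gives $C_k\le2a$. Moreover,
\[
\Pr[E_k]=(f_{k-1}-f_k)g_k\ge F\Big(\frac{f_{k-1}}{f_k}-1\Big)
\ge F\ln\frac{f_{k-1}}{f_k}.
\]
The events $E_1,\dots,E_n$ and $\{V\le a\}$ are disjoint, and each implies
$C_*\le2a$. Summing gives $\Pr[C_*\le2a]\ge F-F\ln F=1-\psi(1-F)$.
\end{proof}

\begin{corollary}\label{cor:pivot}
If $\brev=1$, $c>2$ and $z=2/c$, then
\[
\E(C_*-c)^+\le z+\frac{z^2}{6}+\frac{z^3}{18(1-z)}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pivot}, the left side is at most
$\int_c^\infty\psi(2/t)\,dt=2\sum_{j\ge1}\frac{z^j}{j^2(j+1)}$. For $j\ge3$,
the denominator is at least $36$.
\end{proof}

\subsection{Item Prices}\label{sec:prices}

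\begin{lemma}\label{lem:sigma}
$\srev\ge\sigma$.
\end{lemma}

\begin{proof}
Fix $0<s<\sigma$, so that $\sum_iR_i(s)>s$. Choose prices $P_i>s$ with
$\sum_i(P_i-s)q_i\ge s$, where $q_i=\Pr[X_i>P_i]$. By lowering them slightly
if necessary, we may assume that $P_i$ is not an atom of $X_i$.

By subadditivity, the buyer never purchases an item with $X_i<P_i$. If some
item has $X_i>P_i$, she purchases something and pays at least $s$. If $i$ is
the only such item, she pays exactly $P_i$. With $Q=\prod_i(1-q_i)$, the
revenue is therefore at least
\[
s(1-Q)+\sum_i(P_i-s)\,q_i\prod_{j\ne i}(1-q_j)\ \ge\ s(1-Q)+Qs=s.
\]
Let $s$ increase to $\sigma$.
\end{proof}

\subsection{Choosing the Parameters}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta(c)=\min\{\max\{c,1\}/6,\ 7/8\}$. Then
\[
c/\theta(c)\le\max\{6,8c/7\}=6+\tfrac87(c-\tfrac{21}4)^+.
\]
For each type, apply Corollary~\ref{cor:linear} to an item with $C_i=C_*$,
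taking $\theta=\theta(C_i)$. Since $p\le V$ and all the $h_i$ are nonnegative,
\begin{equation}\label{eq:three}
p\le\min\{V,6+\sigma\}+\tfrac87\big(C_*-\tfrac{21}4\big)^+
+\sum_ih_i(\theta(C_i),X_i).
\end{equation}

By~\eqref{eq:er} and concavity of the logarithm, the first term has
expectation at most $1+\ln(6+\sigma)\le\ln7+\frac67+\frac\sigma7$. By
Corollary~\ref{cor:pivot} with $z=8/21$, the second has expectation less than
$0.4687$.

For the third term, recall that $C_i$ is independent of $X_i$ and is dominated
by $Z$, and that $\gamma\circ\theta$ is nondecreasing. Its expectation is
therefore at most
\[
\sum_iR_i(\sigma)\,\E\gamma(\theta(Z))=\sigma\,\E\gamma(\theta(Z)).
\]
An antiderivative of $-\ln(1-y)/y^3$ is
$\frac{\ln(1-y)}{2y^2}-\frac1{2y}+\frac12\ln\frac y{1-y}$. Hence
\begin{align*}
\E\gamma(\theta(Z))
&=\frac16\int_{1/6}^{7/8}\frac{-\ln(1-y)}{y^3}\,dy+\frac4{21}\gamma(7/8)\\
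&=\frac16\Big(\frac{32}{49}\ln8+18\ln\frac65+\frac12\ln35+\frac{17}7\Big)
<1.4744.
\end{align*}
Taking expectations in~\eqref{eq:three} gives
\[
\E p\le\Big(1.4744+\frac17\Big)\sigma+\ln7+\frac67+0.4687
\le1.618\,\sigma+3.272.
\]
Lemma~\ref{lem:sigma} completes the proof.
\end{proof}

\begin{remark}
The item prices in this guarantee depend only on the distributions of the
$X_i$. One finds $\sigma$ by binary search, and then solves a one-item pricing
problem with cost just below $\sigma$ for each item. Cai and Zhao~\cite{CZ}
state their bound for item prices under which the buyer may take at most one
item. Lemmas~\ref{lem:sigma} and~\ref{lem:margin} hold with the same proofs
under that restriction, and hence so do all of our upper bounds.
\end{remark}

\section{The Optimal Coefficients}\label{sec:coef}

For $s,b>0$, let $W(s,b)$ be the supremum of $\rev(D)$ over all $n$ and all
distributions $D$ that are subadditive over independent items and satisfy
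$\srev(D)\le s$ and $\brev(D)\le b$.

\begin{theorem}\label{thm:trade}
For all $s,b>0$,
\[
\frac{s}{400}\ln\Big(1+\frac bs\Big)\ \le\ W(s,b)-s-(1+\ln2)\,b\ \le\
17\,s\ln\Big(1+\frac bs\Big).
\]
Furthermore, $W(1,1)>2.72$.
\end{theorem}

\begin{corollary}
Consider guarantees $\rev\le\alpha\,\srev+\beta\,\brev$ with finite
$\alpha,\beta\ge0$ that hold for all $D$. Given $\alpha$, there is such a
guarantee if and only if $\alpha\ge1$. Given $\beta$, there is such a guarantee
if and only if $\beta>1+\ln2$.
\end{corollary}

\begin{proof}
The guarantee is equivalent to $W(s,1)\le\alpha s+\beta$ for all $s>0$. The
function $s\ln(1+1/s)$ is at most $1$. As $s\to0$ it tends to $0$, while its
ratio to $s$ tends to $\infty$. Both claims now follow from
Theorem~\ref{thm:trade}.
\end{proof}

We prove the upper bound of Theorem~\ref{thm:trade} in this section, treating
large and small $s$ separately. The lower bounds are proved in
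Section~\ref{sec:lower}.

\subsection{The Coefficient of Item Pricing}

\begin{proposition}\label{prop:one}
$\rev\le\srev+5.71\,\brev$.
\end{proposition}

Corollary~\ref{cor:linear} loses the factor $\gamma(\theta)>1$ because it takes
$w$ proportional to $y$. Here we take $w$ proportional to $\sqrt y$. We also
need a pricing lemma in which the cost of a sale does not grow with \srev.
Normalize $\brev=1$, and set
\[
s=17,\qquad \kappa(z)=2(\sqrt z-s)^+,\qquad
R_i'=\sup_{t>0}\big(t-\kappa(s+t)\big)^+\Pr[X_i\ge s+t].
\]

\begin{lemma}\label{lem:margin}
$\sum_iR_i'\le\srev$.
\end{lemma}

\begin{proof}
Fix $t_1,\dots,t_n>0$. Put $z_i=s+t_i$ and $m_i=\max\{s,\sqrt{z_i}\}$, and
choose $\delta_i$ with $m_i-s<\delta_i<t_i$. Price item $i$ at
$z_i-\delta_i$, which exceeds $s$.

Suppose that $X_i\ge z_i$ and $C_i<s+\delta_i$. The set $\{i\}$ then gives
utility at least $\delta_i$, while a set without $i$ gives at most
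$(C_i-s)^+<\delta_i$. So the buyer purchases $i$. By independence, item $i$
earns at least
\[
(z_i-\delta_i)\Big(1-\frac1{s+\delta_i}\Big)\Pr[X_i\ge z_i].
\]
As $\delta_i$ decreases to $m_i-s$, the factor in front of the probability
tends to a limit that is at least
\[
z_i-(m_i-s)-z_i/m_i\ \ge\ z_i+s-2m_i\ =\ t_i-\kappa(z_i).
\]
That factor is also nonnegative. Sum over $i$ and optimize the $t_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Fix an item $i$ and let $c_i=\max\{C_i,1\}$. Let $\xi$ be an independent
uniform variable on $[0,1]$, and put $r=\rho_i-s$. When $0<r<\infty$, let $t>0$
be the unique solution of $t+\xi\sqrt{2c_it}=r$. Define
\[
g_i=\E_{\rho_i,\xi}\Big[\one[0<r<\infty]\,
\big(t-\kappa(s+t)\big)^+\,\one[X_i\ge s+t]\Big].
\]
The threshold $t$ is a function of $(\rho_i,\xi,C_i)$, which is independent of
$X_i$. Hence $\E g_i\le R_i'$.

Suppose $y=X_i-s>0$, and take $w=\sqrt{2c_iy}$ in Lemma~\ref{lem:one}. Then
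$C_iy/w\le w/2$. For $0<r<\infty$, considering $r\le y$ and $r>y$ separately
gives
\[
\tau(r;y,w)\le r\min\Big\{1,\frac{(y+w-r)^+}w\Big\}
=r\Pr_\xi[y+\xi w\ge r]=r\Pr_\xi[y\ge t].
\]
When $y\ge t$, we have $s+t\le V$, and so
\[
r\le t+\xi w\le\big(t-\kappa(s+t)\big)^++\kappa(V)+\xi w.
\]
It follows that $\E_{\rho_i}\tau(r;y,w)\le g_i+\kappa(V)+w/2$. We conclude that
\[
p\le s+C_i+\sqrt{2c_i(X_i-s)^+}+\kappa(V)+g_i.
\]
This also holds when $X_i\le s$. Choosing $i$ with $C_i=C_*$ and using
$p\le V$,
\begin{equation}\label{eq:five}
p\le\min\{V,25\}+(C_*-8)^++\kappa(V)+\sum_i\sqrt{2c_i(X_i-s)^+}+\sum_ig_i .
\end{equation}

The first three terms have expectations at most $1+\ln25$, $0.2616$ (by
Corollary~\ref{cor:pivot}) and $\int_{s^2}^\infty z^{-3/2}dz=2/17$,
respectively. For the fourth, independence gives, for $z>1$,
\[
\sum_i\Pr[X_i>z]\le-\ln\Pr[\max_iX_i\le z]\le-\ln(1-1/z)\le\frac1{z-1}.
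\]
Also $c_i$ is independent of $X_i$, and $\E\sqrt{c_i}\le2$ by~\eqref{eq:er}. So
the fourth term has expectation at most
\[
2\sqrt2\int_0^\infty\sum_i\Pr[X_i>17+z^2]\,dz
\le2\sqrt2\int_0^\infty\frac{dz}{16+z^2}=\frac{\pi\sqrt2}4 .
\]
These four bounds add up to less than $5.71$. By Lemma~\ref{lem:margin}, the
last term of~\eqref{eq:five} has expectation at most \srev.
\end{proof}

\subsection{The Coefficient of Bundling}\label{sec:small}

\begin{proposition}\label{prop:two}
$\rev\le(1+\ln2)\,\brev+10\,\sigma+4\,\sigma\ln(1+\brev/\sigma)$.
\end{proposition}

We use the following case of Talagrand's inequality.

\begin{theorem}[{\cite[Theorem 3.1.1]{Talagrand}}]\label{thm:tal}
Let $A$ be an event of positive probability in a product probability space,
and let $d_A(x)=\min_{x',x''\in A}|\{i:x_i\notin\{x_i',x_i''\}\}|$. For every
real $k\ge0$, the set $\{d_A\ge k\}$ has (outer) probability at most
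$2^{-k}/\Pr[A]^2$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Normalize $\brev=1$ and let $L=\ln(1+1/\sigma)$. Apply
Corollary~\ref{cor:linear} with $\theta=c_i/(c_i+\sigma)$, where
$c_i=\max\{C_i,1\}$. Then $C_i/\theta\le C_i+\sigma$ and
\[
\gamma(\theta)=\Big(1+\frac\sigma{c_i}\Big)\ln\Big(1+\frac{c_i}\sigma\Big)
\le1+\ln\Big(1+\frac{c_i}\sigma\Big)\le1+L+\ln c_i .
\]
We have $\E\ln c_i\le1$ by~\eqref{eq:er}. Choosing $i$ with $C_i=C_*$ and
summing the $h_i$ as in Section~\ref{sec:together}, we obtain
\begin{equation}\label{eq:a}
\rev\le\E C_*+(4+L)\sigma .
\end{equation}

Call item $i$ \emph{light} if $X_i\le2\sigma$, and let $V_0$ be the value of
the set of light items. Let $N(z)=|\{i:X_i>z\}|$. Removing the item with the
largest $X_i$ and using subadditivity gives
\[
C_*\le V_0+2\sigma\,(N(2\sigma)-1)^++\int_{2\sigma}^\infty(N(z)-1)^+\,dz .
\]
For $z>\sigma$, the definition of $\sigma$ gives
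$\E N(z)\le\sigma/(z-\sigma)$. By independence,
$\E(N(z)-1)^+\le\E\binom{N(z)}2\le\frac12(\E N(z))^2$. Therefore
\begin{equation}\label{eq:b}
\E C_*\le\E V_0+\tfrac32\sigma .
\end{equation}

Now let $A=\{V_0\le1+\sigma\}$. Since $V_0\le V$, we have
$\Pr[A]\ge\sigma/(1+\sigma)=e^{-L}$. Take a type $x$ and types $x',x''\in A$.
The light items of $x$ on which $x$ agrees with $x'$ are also light for $x'$,
so together they are worth at most $1+\sigma$. The same holds for $x''$. Each
remaining light item is worth at most $2\sigma$. Thus
$V_0\le2+2\sigma+2\sigma d_A$.

Put $K=2+2\sigma+4\sigma L/\ln2$. Theorem~\ref{thm:tal} gives
$\Pr[V_0\ge K+z]\le2^{-z/(2\sigma)}$ for $z\ge0$. By~\eqref{eq:er},
\[
\E V_0\le1+\ln K+\frac{2\sigma}{\ln2}
\le1+\ln2+\sigma+\frac{2\sigma(L+1)}{\ln2}.
\]
Combine this with~\eqref{eq:a} and~\eqref{eq:b}, and use $2/\ln2<3$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:trade}]
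The bound in Proposition~\ref{prop:two} is nondecreasing in $\sigma$ and in
\brev, so we may replace them by $s$ and $b$. If $s\le b$, then
$\ln(1+b/s)\ge\ln2$, and the claim follows from $9/\ln2+4<17$. If $s\ge b$,
then $s\ln(1+b/s)\ge b\ln2$, and the claim follows from
Proposition~\ref{prop:one}.
\end{proof}

\section{Approximate Revenue Monotonicity}\label{sec:mono}

Say that $D^+$ \emph{dominates} $D$ if the two can be coupled so that
$v^+(T)\ge v(T)$ for every set $T$.

\begin{corollary}
If $D$ and $D^+$ are subadditive over independent items and $D^+$ dominates
$D$, then $\rev(D)\le4.89\,\rev(D^+)$.
\end{corollary}

\begin{proof}
We may assume $\rev(D^+)<\infty$. Passing from $D$ to $D^+$ does not decrease
\brev\ or any $R_i(s)$, so it does not decrease $\sigma$. Both $\sigma(D^+)$
and $\brev(D^+)$ are at most $\rev(D^+)$. Apply Theorem~\ref{thm:main} to $D$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

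\subsection{Notation and statement}

Fix $\lambda\in(0,1)$. Let $Y\in[0,1)$ have tail
$\Pr[Y>z]=\lambda(1-z)/(z+\lambda)$ for $0\le z\le1$. Its mean and its
monopoly revenue are
\[
\mu_\lambda=\lambda\big((1+\lambda)\ln(1+1/\lambda)-1\big),\qquad
r_\lambda=\max_z\frac{\lambda z(1-z)}{z+\lambda}
=\lambda\big(\sqrt{1+\lambda}-\sqrt\lambda\big)^2\le\lambda .
\]

\begin{proposition}\label{prop:lower}
For every $s\ge r_\lambda$, we have
$W(s,1)\ge s+1+\ln2+\mu_\lambda/2-r_\lambda$.
\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:trade}]
By scaling, assume $b=1$. Take $\lambda=\min\{s,1/500\}$, so that
$\ln(1+1/\lambda)\ge6$. Then
\[
\frac{\mu_\lambda}2-r_\lambda\ge\frac\lambda2\big(\ln(1+1/\lambda)-3\big)
\ge\frac\lambda4\ln(1+1/\lambda).
\]
If $\lambda=s$, we are done. Otherwise the right side is at least $3/1000$,
while $s\ln(1+1/s)\le1$. Finally, for $s=1$ and $\lambda=1/8$ we have
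$r_\lambda=1/16$, and Proposition~\ref{prop:lower} gives
\[
W(1,1)\ge2+\ln2+\tfrac18\big(\tfrac98\ln3-1\big)>2.72.\qedhere
\]
\end{proof}

\subsection{The construction}

\paragraph{The target distribution.}
Let $U$ be uniform on $[0,1]$ and independent of $Y$. Define
\[
Q(u)=\frac{((1+\lambda)u-\lambda)^+}{1-(1+\lambda)u}\quad(u\le\tfrac12),
\qquad Q(u)=1\quad(u\ge\tfrac12).
\]
The function $Q$ is nondecreasing and Lipschitz, and it vanishes on
$[0,\lambda/(1+\lambda)]$. The value of the grand bundle will approximate
\[
V^\circ=1+\max\big\{Q(U),\ Y+\one[U>\tfrac12]\big\}.
\]
For $0\le z<1$, we have
\begin{gather*}
\Pr[V^\circ\le1+z]=\frac{z+\lambda}{(1+\lambda)(1+z)}\cdot
\frac{(1+\lambda)z}{z+\lambda}=1-\frac1{1+z},\\
\Pr[V^\circ>2+z]=\frac{\Pr[Y>z]}2\le\frac{1-z}2\le\frac1{2+z}.
\end{gather*}
Hence
\begin{equation}\label{eq:target}
V^\circ<3,\qquad\sup_tt\Pr[V^\circ\ge t]\le1,\qquad
\E V^\circ=1+\ln2+\mu_\lambda/2 .
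\end{equation}

\paragraph{The items.}
We choose large integers $K,N,m,d$ in this order, each sufficiently large in
terms of $\lambda$ and the preceding ones. There are three kinds of items.
\begin{itemize}
\item A special item $\star$, whose private information is
$k=\lfloor KY\rfloor\in\{0,\dots,K-1\}$.
\item Disjoint groups $G_0,\dots,G_{K-1}$ of $K$ items each, with no private
information. Their union is $G$.
\item The leaves of $N$ complete $d$-ary trees of depth $m$. Each leaf is
privately \emph{marked}, independently and with the same probability. This
probability is chosen so that a tree has a marked leaf with probability
exactly $1/2$. The expected number of marked leaves in a tree is then at most
$\ln2$.
\end{itemize}
For a leaf $\ell$, let $B_j(\ell)$ be the set of leaves below its ancestor of
height $j$. Thus $B_0(\ell)=\{\ell\}$, and $B_m(\ell)$ is the whole tree. The
\emph{level} of a set $T$ in a tree is the largest $j$ such that
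$B_j(\ell)\subseteq T$ for some marked leaf $\ell$ of that tree. It is $0$ if
there is no such $j$. Let $z(T)$ be the sum of the $N$ levels, divided by $m$.
Let $\nu(T)$ be the number of trees that $T$ meets. The function $z$ is
monotone, $z(T)$ depends only on the marks inside $T$, and
\begin{equation}\label{eq:z}
z(T)\le\nu(T),\qquad z(T\cup T')\le z(T)+\nu(T').
\end{equation}

\paragraph{The valuation.}
The number $A$ of trees with a marked leaf is $\mathrm{Bin}(N,1/2)$. Let $F$ be
the piecewise linear function with $F(j)=\Pr[A<j]$ at integers $j$. Its
Lipschitz constant $\delta_N=\max_j\Pr[A=j]$ tends to $0$ as $N\to\infty$. For
the analysis, couple $U$ with the marks so that
$F(A)\le U\le F(A)+\delta_N$. Put
\[
\varphi(z)=Q(F(z)),\qquad\chi(z)=\min\big\{1,\,K(F(z)-\tfrac12)^+\big\}.
\]
These functions are nondecreasing, and $0\le\chi\le\varphi\le1$. For large
$N$, both are $(1/K)$-Lipschitz and vanish on $[0,2K]$.

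Let $\eta(j)=\min\{1,H_j/H_K\}$, where $H_j$ is the $j$th harmonic number and
$H_0=0$. This function is nondecreasing and concave, hence subadditive, and
\begin{equation}\label{eq:eta}
\eta(j)\ge\min\{1,j/K\},\qquad j\big(\eta(j)-\eta(j-1)\big)\le1/H_K .
\end{equation}
For a set $T$ that does not contain $\star$, define
\begin{align*}
f(T)&=\eta\big(\nu(T)+|T\cap G|\big)+\varphi(z(T)),\\
f_k(T)&=\eta\big(\nu(T)+|T\cap G_k|\big)
+\min\big\{\chi(z(T)),\,\eta(|T\cap G_k|)\big\},\\
v(T)&=f(T),\qquad v(T\cup\{\star\})=\max\big\{f(T),\ k/K+f_k(T)\big\}.
\end{align*}
The value of the grand bundle is
$V=1+\max\{\varphi(A),\,k/K+\chi(A)\}\le V^\circ$. By~\eqref{eq:target},
$\brev\le1$.

\subsection{Proof outline}

We check that $v$ is subadditive (Step 1), that a menu extracts almost
$\E V^\circ$ (Step 2), and that item prices earn barely more than $r_\lambda$
(Step 3). We then add items to raise \srev\ to $s$ (Step 4).

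\subsubsection*{Step 1: Subadditivity}

\begin{lemma}
The distribution of $v$ is subadditive over independent items.
\end{lemma}

\begin{proof}
The valuation is monotone, and $v(T)$ depends only on the private information
of the items in $T$. Each of $f$ and $f_k$ has the form $\eta(a(T))+e(T)$,
where $a\ge\nu$ is subadditive and $e\ge0$ is the second summand.
By~\eqref{eq:z} and~\eqref{eq:eta}, adding a set $T'$ raises $\varphi(z(\cdot))$
and $\chi(z(\cdot))$ by at most $\min\{1,\nu(T')/K\}\le\eta(a(T'))$. It raises
$\eta(|\cdot\cap G_k|)$ by at most $\eta(|T'\cap G_k|)\le\eta(a(T'))$. Hence
\[
e(T\cup T')\le e(T)+\eta(a(T')).
\]

If $e(T\cup T')=0$, subadditivity for the pair $T,T'$ follows from that of
$\eta\circ a$. Otherwise $\nu(T\cup T')>2K$, so one of the two sets, say $T$,
has $\nu(T)\ge K$. Then $\eta(a(T))=\eta(a(T\cup T'))=1$, and the displayed
inequality gives subadditivity. Thus $f$ and $f_k$ are subadditive.

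Finally, $f_k\le f$. So for $T$ and $T'$ not containing $\star$, we have
$v(T\cup T'\cup\{\star\})\le v(T\cup\{\star\})+v(T')$. The case in which both
sets contain $\star$ follows by monotonicity.
\end{proof}

\subsubsection*{Step 2: A menu extracts almost all the value}

\begin{lemma}\label{lem:extract}
$\rev\ge\E V^\circ-O(1/K+\delta_N)$, where the constant depends only on
$\lambda$.
\end{lemma}

\begin{proof}
Consider the following options, each with a nominal price.
\begin{enumerate}
\item For each collection $\mathcal A$ of trees: their leaves together with
$G$, at price $1+\varphi(|\mathcal A|)$.
\item For each $j$: the set $G_j\cup\{\star\}$, at price $1+j/K$.
\item For each $j$: all leaves together with $G_j\cup\{\star\}$, at price
$2+j/K$.
\end{enumerate}
No type values an option above its nominal price. For the first kind this
follows from~\eqref{eq:z}. An option of the second kind is worth $1+j/K$ if
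$j=k$, and $1$ otherwise. An option of the third kind is worth at most $2+j/K$
if $j=k$, and at most $2$ otherwise.

If $\chi(A)\in\{0,1\}$, some option has both value and nominal price equal to
$V$. When $\chi(A)=0$, it is either the first option with $\mathcal A$ the
collection of trees that have a marked leaf, or the second with $j=k$. When
$\chi(A)=1$, it is the third with $j=k$.

Now charge $1-\varepsilon$ times the nominal prices. Such a type gets utility
$\varepsilon V$ from that option, and at most $\varepsilon P$ from any option
of nominal price $P$. She therefore pays at least $(1-\varepsilon)V$.

Outside the event $\frac12<U<\frac12+\frac1K+\delta_N$, we have
$\chi(A)=\one[U>\frac12]$, and hence $V\ge V^\circ-O(1/K+\delta_N)$. That event
has probability at most $1/K+\delta_N$, and $V^\circ<3$. Let
$\varepsilon\to0$.
\end{proof}

\subsubsection*{Step 3: Item prices earn little}

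\begin{lemma}\label{lem:little}
$\srev\le r_\lambda+2/H_K+2N/m+3Nm/d$.
\end{lemma}

\begin{proof}
Fix item prices, and write $P(T)$ for the price of a set. Since $V<3$, we may
assume that they are finite. The buyer purchases $\star$ only if its price is
at most $v(\{\star\})=k/K\le Y$. So $\star$ earns at most $r_\lambda$.

Call a leaf $\ell$ \emph{bad} if $P(B_{j-1}(\ell))>\frac12P(B_j(\ell))$ for
some $1\le j\le m$. At most one child of a node carries more than half of its
price, so at most an $m/d$ fraction of the leaves are bad. The probability
that some marked leaf is bad is therefore at most $Nm/d$, and this event
contributes at most $3Nm/d$. Assume from now on that no marked leaf is bad,
and let $T$ be the purchased set.

Suppose that $T$ has level $j\ge1$ in some tree, witnessed by the marked leaf
$\ell$. The buyer could replace her purchases in that tree by
$B_{j-1}(\ell)$. This leaves $\nu$ unchanged and lowers $z$ by at most $1/m$,
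so it loses at most $1/m$ in value. It saves at least half of what she pays in
that tree. Hence she pays at most $2/m$ there, and at most $2N/m$ in all such
trees together.

Split the rest of $T\setminus\{\star\}$ into \emph{pieces}: single items of
$G$, and the nonempty intersections of $T$ with trees in which its level is
$0$. Dropping a piece does not change $z$. The price of a piece is at most the
value lost by dropping it. There are two cases.

If $v(T)=f(T\setminus\{\star\})$, let $a=\nu(T)+|T\cap G|$. There are at most
$a$ pieces, and dropping one loses at most $\eta(a)-\eta(a-1)$.
By~\eqref{eq:eta}, they cost at most $1/H_K$ in total.

Otherwise $\star\in T$ and $v(T)=k/K+f_k(T\setminus\{\star\})$. Let
$a'=|T\cap G_k|$ and $a=\nu(T)+a'$. Dropping an item of $G\setminus G_k$ loses
nothing. There are at most $a$ other pieces. Dropping one loses at most
$\eta(a)-\eta(a-1)$, plus $\eta(a')-\eta(a'-1)$ if it is one of the $a'$ items
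in $G_k$. By~\eqref{eq:eta}, they cost at most $2/H_K$ in total.
\end{proof}

\subsubsection*{Step 4: Adding rare items}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\varepsilon>0$. By~\eqref{eq:target} and Lemmas~\ref{lem:extract}
and~\ref{lem:little}, we can choose $K,N,m,d$ so that
\[
\brev\le1,\qquad\srev\le r_\lambda+\varepsilon,\qquad
\rev\ge1+\ln2+\mu_\lambda/2-\varepsilon .
\]
Let $s'=s-r_\lambda$, fix an integer $J>s'$, and let $M$ be large. Add $J$
independent items whose values enter the valuation additively. New item $j$ is
worth $M^j$ with probability $(s'/J)M^{-j}$, and is worth $0$ otherwise. The
distribution remains subadditive over independent items. Selling the new items
separately raises \rev\ by at least $s'$. Under item prices the buyer decides
about each new item separately, so \srev\ rises by at most $s'$.

It remains to bound \brev. A bundle price $t\le3$ earns at most $1+3s'/M$. For
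$t>3$, let $j\in[J]$ be the least index with $t\le3+M+\dots+M^j$; if there is
none, the bundle does not sell. A sale requires a nonzero value for some new
item of index at least $j$. So the revenue is at most
\[
(3+M+\dots+M^j)\,\frac{s'}J\sum_{l\ge j}M^{-l},
\]
which tends to $s'/J<1$ as $M\to\infty$. Thus $\brev\le1+\varepsilon$ for
large $M$.

Multiply all values by $\min\{s/(s+\varepsilon),\,1/(1+\varepsilon)\}$, so that
$\srev\le s$ and $\brev\le1$. Letting $\varepsilon\to0$ proves the proposition.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BILW} M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg.
A simple and approximately optimal mechanism for an additive buyer.
\emph{J. ACM}, 67(4), 2020.

\bibitem{CCW} Y.~Cai, Z.~Chen, and J.~Wu. Simultaneous auctions are
approximately revenue-optimal for subadditive bidders. In \emph{FOCS}, 2023.

\bibitem{CZ} Y.~Cai and M.~Zhao. Simple mechanisms for subadditive buyers via
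duality. In \emph{STOC}, 2017. arXiv:1611.06910.

\bibitem{CHMS} S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan.
Multi-parameter mechanism design and sequential posted pricing. In
\emph{STOC}, 2010.

\bibitem{CM} S.~Chawla and J.~B. Miller. Mechanism design for subadditive
agents via an ex-ante relaxation. In \emph{EC}, 2016.

\bibitem{CTT} S.~Chawla, Y.~Teng, and C.~Tzamos. Buy-many mechanisms are not
much better than item pricing. In \emph{EC}, 2019.

\bibitem{DKL} P.~D\"utting, T.~Kesselheim, and B.~Lucier. An $O(\log\log m)$
prophet inequality for subadditive combinatorial auctions. In \emph{FOCS},
2020.

\bibitem{FH} U.~Feige and S.~Huang. Concentration and maximin fair allocations
for subadditive valuations. arXiv:2502.13541, 2025.

\bibitem{GH} Y.~Giannakopoulos and J.~Hahn. On the power of determinism in
multi-item auctions. arXiv:2609.35711, 2026.

\bibitem{HN} S.~Hart and N.~Nisan. Approximate revenue maximization with
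multiple items. \emph{J. Economic Theory}, 172, 2017.

\bibitem{HR} S.~Hart and P.~J. Reny. Maximal revenue with multiple goods:
Nonmonotonicity and other observations. \emph{Theoretical Economics}, 10(3),
2015.

\bibitem{HJ} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued
random variables. \emph{Studia Mathematica}, 52, 1974.

\bibitem{Huang} Y.~Huang. A Bulow--Klemperer theorem for bundling and improved
approximation bounds for simple auctions. arXiv:2610.24973, 2026.

\bibitem{KN} M.~J. Klass and K.~Nowicki. An optimal bound on the tail
distribution of the number of recurrences of an event in product spaces.
\emph{Probability Theory and Related Fields}, 126, 2003.

\bibitem{LY} X.~Li and A.~C.-C. Yao. On revenue maximization for selling
multiple independently distributed items. \emph{PNAS}, 110(28), 2013.

\bibitem{Myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of
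Operations Research}, 6(1), 1981.

\bibitem{RZ} J.~Riley and R.~Zeckhauser. Optimal selling strategies: When to
haggle, when to hold firm. \emph{Quarterly J. Economics}, 98(2), 1983.

\bibitem{Rubinstein} A.~Rubinstein. On the computational complexity of optimal
simple mechanisms. In \emph{ITCS}, 2016.

\bibitem{RW} A.~Rubinstein and S.~M. Weinberg. Simple mechanisms for a
subadditive buyer and applications to revenue monotonicity. \emph{ACM Trans.
Economics and Computation}, 6(3--4), 2018. arXiv:1501.07637.

\bibitem{SC} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for
independent nonnegative random variables. \emph{Annals of Probability}, 12(4),
1984.

\bibitem{Schechtman} G.~Schechtman. Concentration, results and applications.
In \emph{Handbook of the Geometry of Banach Spaces}, vol.~2, 2003.

\bibitem{Talagrand} M.~Talagrand. Concentration of measure and isoperimetric
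inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81, 1995.

\bibitem{Vondrak} J.~Vondr\'ak. A note on concentration of submodular
functions. arXiv:1005.2791, 2010.

\end{thebibliography}

\end{document}
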